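\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title[The Monge--Amp\`ere equation with degenerate weights]{A Sharp Threshold for $W^{2,1}$ Regularity of the Monge--Amp\`ere Equation with Degenerate Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monge--Amp\`ere equation; degenerate weight; doubling measure; Sobolev regularity}
\subjclass[2020]{35J96, 35J70, 35B65, 42B25}

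\begin{document}

\begin{abstract}
We study convex functions with zero boundary values and $\omega\le\det D^2u\le\Lambda\omega$, where the weight $\omega$ may vanish or blow up. If the mean oscillation of $\log\omega$ on small Euclidean cubes is at most $c\Lambda^{-1/2}$, then $u\in W^{2,1+\eps}_{\loc}$ with $\eps=c\Lambda^{-1/2}$. No doubling condition on sections is needed. The threshold is sharp up to the constant: at oscillation $C\Lambda^{-1/2}$ the Hessian can have a singular part. In particular, $W^{2,1}$ regularity fails for a continuous density that is a Muckenhoupt weight and satisfies Caffarelli's doubling condition on all convex sets.
\end{abstract}

\maketitle

\section{Introduction}

We consider convex Alexandrov solutions $u\in C(\overline\Omega)$ of the Dirichlet problem
\begin{equation}\label{eq:MA}
\det D^2u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
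\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded convex domain. The density is comparable to a weight $\omega$, that is,
\begin{equation}\label{eq:Lambda}
\omega\le f\le\Lambda\,\omega\qquad\text{a.e.\ in }\Omega
\end{equation}
for some $\Lambda\ge1$. The weight may have zeros and may be unbounded. By convexity $D^2u$ is a measure. Our aim is to decide for which $\omega$ and $\Lambda$ this measure must be absolutely continuous.

We begin with the non-degenerate case $\omega=1$. Caffarelli \cite{Caf90} proved interior $W^{2,p}$ estimates for $\Lambda$ close to one. Huang \cite{Hua09} extended them to densities of small mean oscillation on the sections of $u$. For large $\Lambda$ only exponents close to one are possible \cite{Wan95}. De Philippis and Figalli \cite{DF13} showed that $u\in W^{2,1}_{\loc}$ for every $\Lambda$, and this was improved to $W^{2,1+\eps}_{\loc}$ in \cite{DFS13,Sch13}. The optimal range
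\begin{equation}\label{eq:optimal}
\eps<\frac{2}{\sqrt\Lambda-1}
\end{equation}
was found recently by Lu, Yan, Yu and Zhou \cite{LYYZ26} for $n=2$ and by Liu and Lu \cite{LL26} for all $n$.

Much less is known in the degenerate case. Mooney \cite{Moo16} constructed a planar solution with $0\le f\le1$ that is not in $W^{2,1}_{\loc}$. De Philippis and Tione \cite{DT23} gave a strictly convex example with $0<f<1$ almost everywhere. The general positive results rest on affine invariant conditions for $\mu=f\,dx$. The first is Caffarelli's doubling condition
\begin{equation}\label{eq:doubling}
\mu(S)\le C\mu(\tfrac12S)\qquad\text{for all bounded open convex sets }S,
\end{equation}
where the dilation is taken about the center of mass. It implies strict convexity and $C^{1,\alpha}$ regularity \cite{Caf91}; see \cite{Mal14} for further real analysis in this setting. The second is the stronger condition
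\begin{equation}\label{eq:muinfty}
\frac{\mu(E)}{\mu(S)}\ge c\Big(\frac{|E|}{|S|}\Big)^{\beta}\qquad\text{for all such $S$ and all measurable }E\subset S,
\end{equation}
which implies $W^{2,1+\eps}_{\loc}$ regularity \cite[Section 3.3]{DFS13}.

Two questions remain. Is there a $W^{2,1}$ theory for degenerate weights that are controlled only on Euclidean cubes, as is customary for degenerate elliptic equations? And can \eqref{eq:muinfty} be relaxed to \eqref{eq:doubling}, or to a Muckenhoupt condition? As observed in \cite{DF13}, singular doubling measures must be excluded, but this observation says nothing about densities. We answer both questions in terms of the following quantity.

\begin{definition}
Let $\omega$ be a weight on $\R^n$ with $\log\omega\in L^1_{\loc}(\R^n)$, and let $R>0$. We set
\[
[\log\omega]_R:=\sup_Q\fint_Q|\log\omega-\mean{\log\omega}_Q|\,dx ,
\]
where $Q$ ranges over the cubes of side length at most $R$ and $\mean{\cdot}_Q$ is the mean value on $Q$.
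\end{definition}

Our main results are the following two theorems.

\begin{theorem}[Regularity]\label{thm:reg}
There is $c_0=c_0(n)>0$ with the following property. Let $u$ solve \eqref{eq:MA}, assume \eqref{eq:Lambda}, and suppose that for some $R>0$
\begin{equation}\label{eq:small}
[\log\omega]_R\le\frac{c_0}{\sqrt\Lambda}.
\end{equation}
Then $u\in W^{2,1+\eps}_{\loc}(\Omega)$ with $\eps=c_0/\sqrt\Lambda$.
\end{theorem}

For instance, $W^{2,1+\eps}_{\loc}$ regularity holds for some $\eps>0$ whenever $\log f\in L^\infty+\mathrm{VMO}$. By \eqref{eq:optimal}, the order of $\eps$ as $\Lambda\to\infty$ cannot be improved even for $\omega=1$. The order of the threshold in \eqref{eq:small} is optimal as well.

\begin{theorem}[Sharpness]\label{thm:sharp}
There is an absolute constant $C_0$ such that for every $n\ge2$ and $\Lambda\ge1$ there are $\Omega,u,f,\omega$ and $R$ satisfying \eqref{eq:MA}, \eqref{eq:Lambda} and
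\[
[\log\omega]_R\le\frac{C_0}{\sqrt\Lambda},\qquad u\notin W^{2,1}_{\loc}(\Omega).
\]
Moreover, $f$ is the restriction of a continuous periodic function on $\R^n$ that satisfies \eqref{eq:doubling}.
\end{theorem}

\begin{corollary}\label{cor:Ap}
For every $n\ge2$ and $p>1$ there are a bounded continuous Muckenhoupt weight $f\in A_p(\R^n)$ satisfying \eqref{eq:doubling} and a bounded convex domain $\Omega$ such that the solution of \eqref{eq:MA} is not in $W^{2,1}_{\loc}(\Omega)$.
\end{corollary}

Condition \eqref{eq:small} does not imply \eqref{eq:doubling}, so covering arguments with sections are not available for Theorem~\ref{thm:reg}. We work instead with the Euclidean maximal function of Pogorelov's quantity $|u|\Delta u$. Its level sets are comparable to the sets where $u^2$ differs from its Lasry--Lions regularization \cite{LL86}. On these sets one integration by parts against the cofactor matrix gives an inequality that holds for every smooth positive density. Envelopes and cofactor identities are also used in \cite{LYYZ26,LL26}, there for the partial Legendre transform. As in \cite{DF13}, we conclude by a reverse maximal inequality of Stein's type \cite{Ste69}. We prove a weighted form of it whose error is linear in $[\log\omega]_R$.

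The example is built by iterated rank-one splitting, as are those of \cite{Far03,DT23,LYYZ26}, and it uses multiplicative cascades in the spirit of \cite{Kah69,FM74}. The new point is to align the splittings so that $f(x,y)$ is comparable to a sum $F(x)+\gamma(y)$ of two doubling weights. The weight $\gamma$ vanishes on a set of positive measure, and the thin sections of $u$ detect this. On a Euclidean square, however, the oscillation of $\gamma$ is negligible compared with $F$.

Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:reg} is proved in Section~\ref{sec:reg}. Section~\ref{sec:sharp} contains the example and a comparison with \eqref{eq:doubling} and \eqref{eq:muinfty}.

\section{Notation and Auxiliary Results}\label{sec:prelim}

All cubes have sides parallel to the axes, and $\M$ is the uncentered Hardy--Littlewood maximal operator over cubes. We write $\omega(E)=\int_E\omega\,dx$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$. A weight $g$ on $\R$ is called doubling if $g(2J)\le Cg(J)$ for all intervals $J$.

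\subsection{Alexandrov Solutions}\label{ssec:alex}

We use three classical facts, see \cite{Fig17,CY77}. First, Monge--Amp\`ere measures converge weakly under locally uniform convergence of convex functions. Second, \eqref{eq:MA} has a unique solution for $0\le f\in L^1(\Omega)$, and convergence of the densities in $L^1(\Omega)$ implies uniform convergence of the solutions. Third, if $f$ is smooth and positive on $\overline\Omega$, then $u\in C^\infty(\Omega)$.

\subsection{Weights with Small Logarithmic Oscillation}

The next lemma is a variant of \cite[Propositions 5 and 6]{BDGN22}; see also \cite[Section 2.4]{BBDL23}.

\begin{lemma}\label{lem:JN}
There is $C_*=C_*(n)\ge1$ such that the following holds. If $[\log\omega]_R\le\delta$, $q\ge1$ and $C_*q\delta\le1$, then every cube $Q$ of side length at most $R$ satisfies
\[
\fint_Q\omega^{\pm q}\,dx\le2\exp\big(\pm q\mean{\log\omega}_Q\big),\qquad
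\fint_Q|\omega-\mean{\omega}_Q|\,dx\le C_*\delta\,\mean{\omega}_Q .
\]
\end{lemma}

\begin{proof}
Let $g=\log\omega-\mean{\log\omega}_Q$. The John--Nirenberg inequality gives $\fint_Qe^{c|g|/\delta}\le C$. By convexity in the exponent, $\fint_Q(e^{q|g|}-1)\le Cq\delta$ for $q\le c/\delta$. This proves the first claim. The second follows from the case $q=1$ and $\exp\mean{\log\omega}_Q\le\mean\omega_Q$.
\end{proof}

\subsection{Multiplicative Cascades}

Let $r_0>r_1>\dots$ be integer powers of two. A \emph{cascade} is a sequence of smooth positive functions $g_0,g_1,\dots$ on $\R$ of the following form. The function $g_0$ is constant. At step $k$ we \emph{split} some of the dyadic intervals $I$ of length $r_k$ on which $g_0,\dots,g_k$ are all constant. This means that $g_{k+1}=g_k\psi_I$ on $I$, where $\frac12\le\psi_I\le2$, $\mean{\psi_I}_I=1$, and $\psi_I=1$ outside the middle half of $I$. Elsewhere $g_{k+1}=g_k$. We put $g_k^*=\max_{i\le k}g_i$ and $g^*=\sup_kg_k$.

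\begin{lemma}\label{lem:cascade}
Every cascade has the following properties, with absolute constants.
\begin{enumerate}
\item[(a)] Let $J$ be an interval, let $k$ be the least index with $r_k\le4|J|$, and let $m_J=\sup_Jg_k^*$. Then $\fint_J|\log(g^*/m_J)|\,dx\le C$.
\item[(b)] The weights $(g^*)^{-s}$, $0<s\le1$, and $g_i$, $i\ge0$, are doubling.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j<k$ be the last index with $g_{j+1}\not\equiv g_j$ on $J$, if there is one. Then $J$ meets the middle half of an interval $I$ split at step $j$. Since $|I|>4|J|$, we have $J\subset I$, so $g_0,\dots,g_j$ are constant on $J$. In any case,
\begin{equation}\label{eq:flat}
\sup_Jg_i\le4\inf_Jg_i\quad(i\le k),\qquad g^*\ge m_J/2\quad\text{on }J .
\end{equation}
Consider the maximal intervals among those that meet $J$ and are split at a step $\ge k$. They do not overlap and lie in $9J$. On each of them the subsequent functions $g_i$ form a martingale whose initial value is a constant not exceeding $m_J$. Doob's inequality yields
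\begin{equation}\label{eq:doob}
|\{x\in J:g^*(x)>\tau m_J\}|\le9|J|/\tau\qquad(\tau\ge1).
\end{equation}
Now (a) follows from \eqref{eq:flat} and \eqref{eq:doob}. The same two estimates for $2J$, with $\tau=36$, show that $(g^*)^{-s}$ is doubling.

Finally, let $k$ be the index associated with $3J$. By \eqref{eq:flat}, each $g_i$ with $i\le k+6$ varies by a factor of at most $4^7$ on $3J$. For $i>k+6$, the functions $g_i$ and $g_{k+6}$ have the same integral over every dyadic interval of length $r_{k+6}<|J|/4$. Hence $g_i(2J)\le Cg_i(J)$ for all $i$.
\end{proof}

\section{Interior Hessian Estimates}\label{sec:reg}

Until the proof of Theorem~\ref{thm:reg} we assume that $\Omega$ is smooth and that $u\in C^\infty(\overline\Omega)$ solves \eqref{eq:MA} with $D^2u>0$. We set
\[
v:=-u,\qquad H:=v\,\Delta u,\qquad L:=\|\nabla u\|_{L^\infty(\Omega)},
\]
and extend $v$ and $H$ by zero. Then $v$ is $L$-Lipschitz on $\R^n$, the function $H$ is bounded and is positive in $\Omega$, and $\int H=\int_\Omega|\nabla u|^2\le L^2|\Omega|$.

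\subsection{Contact Sets and the Maximal Function}

\begin{lemma}\label{lem:large}
If a cube $Q$ of diameter $r$ contains a point $x$ with $v(x)\le4Lr$, then $\mean H_Q\le CL^2$.
\end{lemma}

\begin{proof}
We have $v\le5Lr$ on $Q$. The divergence theorem on the convex set $Q\cap\Omega$ gives $\int_{Q\cap\Omega}\Delta u\le CLr^{n-1}$.
\end{proof}

For $t>0$ let $E_t$ be the set of all $x\in\Omega$ for which there is $y\in\overline\Omega$ with
\begin{equation}\label{eq:Et}
v(y)^2+t|y-x|^2<v(x)^2+2v(x)\nabla v(x)\cdot(y-x).
\end{equation}

\begin{lemma}\label{lem:sandwich}
There is $C_1=C_1(n)\ge1$ such that for all $t\ge25L^2$ we have $E_t\Subset\Omega$ and
\[
\{\M H>C_1t\}\subset E_t\subset\{\M H>t/C_1\}.
\]
\end{lemma}

\begin{proof}
For $x\in\Omega$ let $l$ be the tangent plane of $v$ at $x$, and let $e=l-v$. On $\overline\Omega$ the function $e$ is convex and non-negative, with $e(x)=0$ and $\Delta e=\Delta u$. Inequality \eqref{eq:Et} reads
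\begin{equation}\label{eq:Et2}
e(y)\big(l(y)+v(y)\big)>t|y-x|^2+\big(\nabla v(x)\cdot(y-x)\big)^2 .
\end{equation}
Put $r_x=v(x)/(4L)$. Then $B_{2r_x}(x)\subset\Omega$, and on this ball $l$ and $v$ lie between $\frac12v(x)$ and $\frac32v(x)$.

Let $x\in E_t$, choose $y$ as in \eqref{eq:Et2}, and let $r=|y-x|$. If $r\ge r_x$, the left-hand side of \eqref{eq:Et2} is at most $l(y)^2\le25L^2r^2$, which is impossible. So $r<r_x$ and
\[
tr^2<3v(x)e(y).
\]
Since $e(y)\le\|D^2u\|_\infty r^2$, this bounds $v$ from below on $E_t$, whence $E_t\Subset\Omega$. The mean of $e$ over $\partial B_\rho(x)$ equals $\int_0^\rho\frac\sigma n\mean{\Delta u}_{B_\sigma(x)}\,d\sigma$. Together with convexity this gives
\[
e(y)\le2^n\fint_{B_{2r}(x)}e\le Cr^2\sup_{\sigma\le2r}\mean{\Delta u}_{B_\sigma(x)}\le Cr^2\,\frac{\M H(x)}{v(x)} .
\]
The second inclusion follows.

Now let $x\in\R^n\setminus E_t$, and let $Q\ni x$ be a cube of diameter $r$. If $v(x)\le4Lr$, then $\mean H_Q\le Ct$ by Lemma~\ref{lem:large}. Otherwise $x\in\Omega$ and $r<r_x$. Since \eqref{eq:Et2} fails for all $y$, we have $v(x)e\le4(t+L^2)r^2$ on $B_{2r}(x)$. Testing $\Delta u=\Delta e$ with a cut-off function gives $v(x)\int_{B_r(x)}\Delta u\le Ctr^n$. So again $\mean H_Q\le Ct$, and the first inclusion follows.
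\end{proof}

\subsection{Comparison with an Envelope}

The following estimate requires no bounds on $f$.

\begin{lemma}\label{lem:envelope}
For all $t\ge25L^2$,
\[
t\int_{E_t}\frac fH\,dx\le n\int_{E_t}f\,dx .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the convex envelope of $\Phi=v^2+t|x|^2$ on $\overline\Omega$. A point $x\in\Omega$ satisfies $\Gamma(x)=\Phi(x)$ if and only if the tangent plane of $\Phi$ at $x$ lies below $\Phi$, that is, if and only if $x\notin E_t$. Since $\Gamma\ge t|x|^2$, we can define $w=(\Gamma-t|x|^2)^{1/2}$. Then $0\le w\le v$ and $\{x\in\Omega:w<v\}=E_t$.

We claim that $w$ is concave. Every affine function can be written as $t|x|^2+t(\sigma-|x-a|^2)$ with $a\in\R^n$ and $\sigma\in\R$. Thus $w^2$ is the supremum of all functions $t(\sigma-|x-a|^2)$ that lie below $v^2$ on $\overline\Omega$. If such a function is positive somewhere in $\Omega$, then $B_{\sqrt\sigma}(a)\subset\Omega$, because $v=0$ on $\partial\Omega$. It follows that
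\[
\mathcal K_w:=\{(x,z)\in\Omega\times\R:\sqrt t\,|z|<w(x)\}
\]
is the union of all open balls of $\R^{n+1}$ that are centered on $\{z=0\}$ and contained in the convex set $\mathcal K_v$, defined in the same way. A Minkowski convex combination of two such balls is another such ball. Hence $\mathcal K_w$ is convex. It also contains $\Omega\times\{0\}$. So $w$ is positive and concave in $\Omega$.

By Alexandrov's theorem $w$ has a pointwise Hessian $\nabla^2w$ almost everywhere, and this is the density of the absolutely continuous part of $D^2w$. Almost everywhere on $\{w=v\}$ we have $\nabla^2w=-D^2u$. Every $x\in E_t$ is an interior point of a segment on which $\Gamma$ is affine, by Carath\'eodory's theorem. If $\xi$ is the unit direction of this segment and $\nabla^2w(x)$ exists, then $-w\,w_{\xi\xi}=t+w_\xi^2$ at $x$. Therefore
\[
-\operatorname{tr}\nabla^2w\ge t/v\qquad\text{a.e.\ in }E_t .
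\]

The cofactor matrix $U$ of $D^2u$ is divergence free and satisfies $U\ge(f/\Delta u)\,\mathrm{Id}$ and $U:D^2u=nf$. Since $v-w$ has compact support in $\Omega$, the measure $U:D^2(v-w)$ has total mass zero. Its singular part is non-negative because $w$ is concave. Consequently,
\[
\int_{E_t}\frac f{\Delta u}\,\frac tv\,dx\le\int_{E_t}U:(-\nabla^2w)\,dx\le\int_{E_t}U:D^2u\,dx=n\int_{E_t}f\,dx .\qedhere
\]
\end{proof}

Fix $R>0$ and let
\[
t_0:=C_2L^2\big(1+|\Omega|R^{-n}\big),
\]
where $C_2=C_2(n)\ge25$ exceeds the constant of Lemma~\ref{lem:large}.

\begin{proposition}\label{prop:A}
Assume \eqref{eq:Lambda}, and let $p=1+\eps$ with $0<\eps\le1$. Then
\[
\int_\Omega(\M H)^p\omega\,dx\le C\sqrt\Lambda\,\bigg(\int_\Omega H^p\omega\,dx+\eps\int_\Omega(\M H)^p\omega\,dx+t_0^p\,\omega(\Omega)\bigg).
\]
\end{proposition}

\begin{proof}
For $\tau\ge t_0$, Lemmas~\ref{lem:sandwich} and~\ref{lem:envelope} with $t=C_1\tau$ give
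\[
\tau\int_{\{\M H>C_1^2\tau\}}\frac fH\,dx\le n\int_{\Omega\cap\{\M H>\tau\}}f\,dx .
\]
We multiply by $\tau^{p-1}$ and integrate over $\tau>t_0$. With $G=\{\M H>2C_1^2t_0\}\subset\Omega$ and $z=H/\M H$, we obtain $\int_Gz^{-1}(\M H)^pf\le C_3\int_\Omega(\M H)^pf$ for some $C_3=C_3(n)\ge1$. Writing $f=b\,\omega$ with $1\le b\le\Lambda$, we get
\begin{equation}\label{eq:bz}
\int_Gb\,\Big(\frac1z-C_3\Big)(\M H)^p\omega\,dx\le C\Lambda\,t_0^p\,\omega(\Omega).
\end{equation}
We have the pointwise bound
\[
b\,\Big(\frac1z-C_3\Big)\ge\sqrt\Lambda-4C_3^2\Lambda z .
\]
Indeed, for $z\le1/(2C_3)$ the left-hand side is at least $1/(2z)\ge\sqrt\Lambda-\Lambda z/2$. For larger $z$ it is at least $-C_3\Lambda$, while the right-hand side is at most $-C_3\Lambda$.

We insert this bound into \eqref{eq:bz} and divide by $\sqrt\Lambda$. It remains to note that
\[
z(\M H)^p\le2H^p+\eps(\M H)^p .
\]
This is clear for $z\le\eps$, and for $z>\eps$ it follows from $z^{-\eps}\le\eps^{-\eps}\le2$. The set $\Omega\setminus G$ contributes at most $Ct_0^p\,\omega(\Omega)$.
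\end{proof}

\subsection{A Weighted Reverse Maximal Inequality}

We now suppose that
\begin{equation}\label{eq:GR}
\int_Q|\omega-\mean\omega_Q|\,dx\le\eta\,\omega(Q)\qquad\text{for all cubes of side length at most }R .
\end{equation}

\begin{proposition}\label{prop:B}
Assume \eqref{eq:GR}, and let $p=1+\eps$ with $0<\eps\le1$. Then
\[
\int_\Omega H^p\omega\,dx\le C(\eps+\eta)\int_\Omega(\M H)^p\omega\,dx+Ct_0^p\,\omega(\Omega).
\]
\end{proposition}

\begin{proof}
For $k\ge0$ let $t_k=2^kt_0$. Let $\mathcal Q_k$ be the family of maximal dyadic cubes with $\mean H_Q>t_k$, and let $O_k$ be their union, which is empty for large $k$. These cubes lie in $\Omega$ by Lemma~\ref{lem:large}, and they satisfy $|Q|\le L^2|\Omega|/t_0\le R^n$. Define $H_k=\mean H_Q$ on $Q\in\mathcal Q_k$ and $H_k=H$ outside $O_k$. Then $0\le H_k\le2^nt_k$, so
\[
a_k:=\int_{O_k}H_k\,\omega\,dx\le2^nt_k\,\omega(O_k).
\]
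The function $H_{k+1}-H_k$ has mean zero on every $Q\in\mathcal Q_k$. Hence \eqref{eq:GR} gives
\[
\int_{O_k\setminus O_{k+1}}H\omega\,dx+a_{k+1}-a_k
=\sum_{Q\in\mathcal Q_k}\int_Q(H_{k+1}-H_k)(\omega-\mean\omega_Q)\,dx\le C\eta\,t_k\,\omega(O_k).
\]
We multiply by $t_k^\eps$ and sum over $k$. Almost everywhere outside $O_{k+1}$ we have $H\le2t_k$, and summation by parts gives
\[
\sum_{k\ge0}t_k^\eps(a_k-a_{k+1})=t_0^\eps a_0+(1-2^{-\eps})\sum_{k\ge1}t_k^\eps a_k .
\]
Therefore
\[
\int_{O_0}H^p\omega\,dx\le Ct_0^p\,\omega(\Omega)+C(\eps+\eta)\sum_{k\ge0}t_k^p\,\omega(O_k).
\]
The last sum is at most $2\int_\Omega(\M H)^p\omega$. Since $H\le t_0$ a.e.\ outside $O_0$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

The two propositions combine into an integral form of Pogorelov's estimate.

\begin{proposition}[Weighted Pogorelov estimate]\label{prop:pog}
There is $c_1=c_1(n)\in(0,1)$ such that if \eqref{eq:Lambda} and \eqref{eq:GR} hold and $0<\eps,\eta\le c_1/\sqrt\Lambda$, then
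\[
\bigg(\frac1{\omega(\Omega)}\int_\Omega\big(|u|\,\Delta u\big)^{1+\eps}\omega\,dx\bigg)^{\frac1{1+\eps}}\le C\Big(1+\frac{|\Omega|}{R^n}\Big)\|\nabla u\|_{L^\infty(\Omega)}^2 .
\]
\end{proposition}

\begin{proof}
Let $p=1+\eps$ and $X=\int_\Omega(\M H)^p\omega<\infty$. Propositions~\ref{prop:A} and~\ref{prop:B} give $X\le C\sqrt\Lambda\,\big((\eps+\eta)X+t_0^p\,\omega(\Omega)\big)$. For small $c_1$ we conclude that $X\le C\sqrt\Lambda\,t_0^p\,\omega(\Omega)$. Now apply Proposition~\ref{prop:B} once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $c_0=c_1/(4C_*)$, $\sigma=c_1/(2\sqrt\Lambda)$ and $q=(1+\sigma)/\sigma$. By Lemma~\ref{lem:JN}, the functions $\omega$ and $\omega^{-q}$ are locally integrable, and \eqref{eq:GR} holds with $\eta=c_1/\sqrt\Lambda$.

Extend $f$ by $\omega$ outside $\Omega$, and let $f_k=f*\varphi_k$ and $\omega_k=\omega*\varphi_k$ be standard mollifications. Conditions \eqref{eq:Lambda} and \eqref{eq:GR} are preserved by averaging over translations, so they hold for $f_k$ and $\omega_k$. The solutions $u_k$ of \eqref{eq:MA} with density $f_k$ are smooth in $\Omega$ and converge uniformly to $u$.

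Fix a small $\tau>0$ and let $\Omega'=\{u<-3\tau\}$. For large $k$ the smooth convex domains $\{u_k<-\tau\}$ lie in a fixed compact subset of $\Omega$, where the gradients $\nabla u_k$ are uniformly bounded. Moreover, $u_k+\tau\le-\tau$ on $\Omega'$. Proposition~\ref{prop:pog}, applied to $u_k+\tau$ on $\{u_k<-\tau\}$, bounds $\int_{\Omega'}(\Delta u_k)^{1+2\sigma}\omega_k$ uniformly in $k$. By H\"older's inequality,
\[
\int_{\Omega'}(\Delta u_k)^{1+\sigma}dx\le\bigg(\int_{\Omega'}(\Delta u_k)^{1+2\sigma}\omega_k\,dx\bigg)^{\frac{1+\sigma}{1+2\sigma}}\bigg(\int_{\Omega'}\omega_k^{-q}\,dx\bigg)^{\frac\sigma{1+2\sigma}} .
\]
The last integral is bounded because $\omega_k^{-q}\le\omega^{-q}*\varphi_k$. Since $|D^2u_k|\le\Delta u_k$, weak compactness gives $D^2u\in L^{1+\sigma}(\Omega')$. As $\tau$ is arbitrary and $\sigma\ge c_0/\sqrt\Lambda$, the theorem follows.
\end{proof}

\section{Sharpness of the Smallness Condition}\label{sec:sharp}

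We construct the example in the plane, with coordinates $(x,y)$. Fix $0<\delta\le10^{-4}$ and put
\[
h=\tfrac1{100},\qquad\kappa=1-5\delta=2^{-sh}.
\]
This defines $s$, and $0<s\le800\,\delta<1$. The steps of the construction are indexed by $j\ge j_0$, where $j_0=j_0(\delta)$ is large. We use the scales
\[
\eta_j=2^{-\lceil3\log_2j\rceil},\qquad N_j=2^{\lceil\sqrt j\,\rceil},\qquad\ell_{j_0}=1,\qquad\ell_{j+1}=\ell_j/N_j^2 ,
\]
and we let $b_j$ be the integer power of two with
\begin{equation}\label{eq:bj}
b_j\le2^{hj}\kappa^{-j/2}\ell_j/N_j<2b_j .
\end{equation}
Then $b_{j+1}\le4N_j^{-2}b_j$. The symbol $\Theta_j$ denotes a quantity of the form $2^{C(\delta)j^{1/4}}$, where $C(\delta)$ may change from line to line but does not depend on $j$ or $j_0$. Thus $\eta_j^{-1}\le\Theta_j$, and $\sup_{j\ge j_0}\Theta_j/N_j$ is as small as we please if $j_0$ is large.

All splittings use the following profile. Take the step function that equals $2$ on $[\frac{15}{32},\frac{17}{32}]$, equals $\frac12$ on $[\frac{10}{32},\frac{12}{32}]\cup[\frac{20}{32},\frac{22}{32}]$, and equals $1$ elsewhere. Let $\psi_j$ be its convolution with the standard mollifier of radius $\eta_j$, restricted to $[0,1]$.

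The function $\psi_j$ is strictly monotone on twelve dyadic intervals of length $\eta_j$. We call these, and their rescaled copies, \emph{transition intervals}. On every other dyadic interval of this length, $\psi_j$ equals $\frac12$, $1$ or $2$. Both $\psi_j$ and $\max\{1,\psi_j\}$ are smooth, with derivatives of order $r\le2$ bounded by $C\eta_j^{-r}$. Since $\psi_j$ has mean one and is symmetric about $\frac12$, the function $\psi_j-1$ is the second derivative of a function in $C_c^\infty(0,1)$. Computing with the step function, we find for large $j_0$ that
\begin{equation}\label{eq:profile}
\int_0^1\psi_j\log_2\psi_j\,dx\ge5h,\qquad\int_0^1\psi_j^{1/2}\,dx\le0.99 .
\end{equation}

\subsection{The Horizontal Cascade}

We define $1$-periodic functions of $x$, starting from the constants $\lambda_{j_0}=2^{hj_0+j_0^{1/4}}$ and $z_{j_0}=\delta$. At step $j$ we split, with the rescaled profile $\psi_j$, exactly those dyadic intervals of length $\ell_j$ on which $\lambda_{j_0},\dots,\lambda_j$ are constant and
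\begin{equation}\label{eq:rule}
z_j\le1,\qquad hj\le\log_2\lambda_j\le hj+j^{1/4}.
\end{equation}
This defines $\lambda_{j+1}$, and we set
\begin{equation}\label{eq:z}
z_{j+1}=(1-4\delta)\,z_j\,\frac{\lambda_j}{\lambda_{j+1}}+\delta .
\end{equation}
Then $(\lambda_j)$ is a cascade. A dyadic interval of length $\ell_j$ either lies in a transition interval of an earlier step, where no further splitting occurs, or $\lambda_i$ and $z_i$ are constant on it for all $i\le j$. By induction,
\begin{equation}\label{eq:zbounds}
\delta\le z_j\le3,\qquad\lambda_j^*\le2^{hj+j^{1/4}+1}.
\end{equation}
On an interval split at step $j$, the ratio $\lambda_j^*/\lambda_j$ is an integer power of two. So $\lambda_{j+1}^*/\lambda_j^*$ is either $1$ or a copy of $\max\{1,\psi_j\}$ there. In particular, all $\lambda_j^*$ are smooth.

We can write $\lambda_{j+1}-\lambda_j=P_j''$, where $P_j$ is smooth, is supported in the intervals split at step $j$, and satisfies
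\begin{equation}\label{eq:P}
|P_j|\le\lambda_j\ell_j^2,\qquad|P_j'|\le\lambda_j\ell_j .
\end{equation}
The series $\sum P_j'$ converges uniformly. Hence $\lambda_j\,dx$ converges weakly to a measure $\nu$ without atoms, and $\nu(I)=\int_I\lambda_j$ for dyadic intervals $I$ of length $\ell_j$.

\begin{lemma}\label{lem:singular}
If $j_0$ is large, then $\nu$ is not absolutely continuous.
\end{lemma}

\begin{proof}
Let $A_j\subset[0,1]$ be the union of the dyadic intervals of length $\ell_j$ on which $\lambda_{j_0},\dots,\lambda_j$ are constant and $\lambda_j\ge2^{hj}$. These sets decrease, $A_{j_0}=[0,1]$, and $|A_j|\le2^{-hj}\lambda_{j_0}\to0$. It suffices to show that $\nu(\bigcap A_j)>0$. Put
\[
Y_j=hj+j^{1/4}-\log_2\lambda_j+hz_j/\delta .
\]
Then $|Y_{j+1}-Y_j|\le1/\delta$. Let $I$ be one of the intervals of $A_j$, and let $\mathbb E$ denote the mean over $I$ with respect to $\lambda_{j+1}\,dx$. By \eqref{eq:z}, $\mathbb E(z_{j+1}-z_j)=\delta(1-4z_j)$. Also $(j+1)^{1/4}-j^{1/4}\le h$. There are three cases.
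\begin{itemize}
\item If $I$ is split, then \eqref{eq:profile} gives $\mathbb E(Y_{j+1}-Y_j)\le2h-5h+h\le-h$.
\item If $z_j>1$ on $I$, then $\mathbb E(Y_{j+1}-Y_j)\le2h-3h=-h$.
\item Otherwise $\log_2\lambda_j>hj+j^{1/4}$ on $I$, and therefore $Y_{j+1}\le2/\delta$.
\end{itemize}
Let $\beta=h\delta^2/2$. Using $e^a\le1+a+a^2$ for $|a|\le1$, we obtain in all cases
\[
\mathbb E\,e^{\beta Y_{j+1}}\le(1-\beta h/2)\,e^{\beta Y_j}+3 .
\]
We multiply by $\nu(I)$, sum over $I$, and iterate. Since $Y_{j_0}=h$, this gives
\[
\int_{A_j}e^{\beta Y_{j+1}}\lambda_{j+1}\,dx\le C(\delta)\,\nu([0,1]).
\]
A point of $A_j\setminus A_{j+1}$ lies in a transition interval of step $j$ or satisfies $Y_{j+1}\ge j^{1/4}$. Hence
\[
\nu(A_j\setminus A_{j+1})\le\big(24\eta_j+C(\delta)e^{-\beta j^{1/4}}\big)\,\nu([0,1]).
\]
For large $j_0$ the sum over $j\ge j_0$ is at most $\frac12\nu([0,1])$.
\end{proof}

The functions $\lambda_j$ will model $u_{xx}$. The models $f_j$ for the determinant and $\mu_j$ for $u_{yy}$ are given by
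\[
F_j=\frac\delta{20}(\lambda_j^*)^{-s},\qquad f_j=\frac{\kappa^j}{z_j}+F_j,\qquad\mu_j=\frac{f_j}{\lambda_j}.
\]
We also set $F=\frac\delta{20}(\lambda^*)^{-s}$, $S_j=\mu_j-\mu_{j+1}$ and $d_j=\lambda_{j+1}S_j$. By \eqref{eq:zbounds} and \eqref{eq:rule},
\begin{equation}\label{eq:Fj}
F_j\ge\kappa^j/\Theta_j\quad\text{on }\R,\qquad F_j\le\tfrac\delta{20}\kappa^j\quad\text{on the intervals split at step }j .
\end{equation}

\begin{lemma}\label{lem:dj}
The function $F$ is continuous and positive almost everywhere, and
\[
F+\tfrac13\kappa^j\le f_j\le F+\tfrac2\delta\kappa^j,\qquad\tfrac\delta5\kappa^j\le d_j\le\tfrac3\delta\kappa^j .
\]
In particular, $\mu_j$ decreases in $j$.
\end{lemma}

\begin{proof}
If $F_j(x)\ne F(x)$, then $x$ lies in an interval split at some step $i\ge j$. For the first such $i$ we have $F_j(x)=F_i(x)\le\frac\delta{20}\kappa^j$. Thus $0\le F_j-F\le\frac\delta{20}\kappa^j$. This gives the continuity of $F$ and, with \eqref{eq:zbounds}, the bounds for $f_j$. By Lemma~\ref{lem:cascade}(a), $F>0$ almost everywhere.

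Let $\zeta=z_j\lambda_j/\lambda_{j+1}\ge\delta/2$. Then
\[
d_j=\kappa^j\Big(\frac1\zeta-\frac\kappa{z_{j+1}}\Big)+\Big(\frac{\lambda_{j+1}}{\lambda_j}F_j-F_{j+1}\Big).
\]
By \eqref{eq:z}, the first bracket equals $\delta(1+\zeta)/(\zeta z_{j+1})\ge\delta/3$, and it is at most $1/\zeta\le2/\delta$. The second bracket vanishes outside the intervals split at step $j$. On these its modulus is at most $2F_j\le\delta\kappa^j/10$.
\end{proof}

\subsection{The Vertical Cascade}

For each $j$ we first run a finite cascade on $[0,1]$ with $m=\lceil(\log j)^2\rceil$ steps. Let $G_0=1$. Let $B_i$ be the union of the dyadic intervals of length $\eta_j^i$ on which $G_0,\dots,G_i$ are constant and $G_i\ge1$. For $i<m$ we obtain $G_{i+1}$ by splitting all these intervals with the profile $\psi_j$.

Then $G_i\ge\frac12$ and $B_{i+1}\subset B_i$. By \eqref{eq:profile}, $|B_m|\le\int_{B_m}G_m^{1/2}\le0.99^m$. Call a dyadic interval of length $\eta_j^m$ \emph{light} if it lies neither in $B_m$ nor in a transition interval. On a light interval all $G_i$ are constant and $G_m=\frac12$. The light intervals have total length at least $1-12m\eta_j-0.99^m$. Finally, $2(G_m-1)=\widetilde Z_j''$ for some $\widetilde Z_j\in C_c^\infty(0,1)$ with $|\widetilde Z_j|,|\widetilde Z_j'|\le2$, and
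\[
G_m+|G_m'|\le C(2/\eta_j)^m\le\Theta_j .
\]

Next we define decreasing closed sets $K_j$, each a union of dyadic intervals of length $b_j$, which we call \emph{cells}. Let $K_{j_0}=\R$ and $\chi_{j_0}=1$. Given $K_j$, set $Z_j(y)=b_j^2\widetilde Z_j((y-a)/b_j)$ on each cell $[a,a+b_j]$, and $Z_j=0$ outside $K_j$. In each cell take the copies of the light intervals, and remove from each copy the two end pieces of relative length $\eta_j$. The closed intervals that remain form $K_{j+1}$. For large $j_0$ we have $b_{j+1}\le\eta_j^{m+1}b_j$, so they are unions of dyadic intervals of length $b_{j+1}$.

Choose a smooth cut-off function $0\le\chi_{j+1}\le1$ that equals $1$ on $K_{j+1}$, is supported in $K_j$, and varies only on the removed pieces. We do this so that everything is $b_{j_0}$-periodic and, with $t_j:=1+Z_j''$,
\begin{equation}\label{eq:Z}
\begin{gathered}
|Z_j|\le2b_j^2,\qquad|Z_j'|\le2b_j,\qquad0\le t_j\le\Theta_j,\qquad|t_j'|\le\Theta_j/b_j,\\
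|\chi_{j+1}'|\le\Theta_j/b_j,\qquad|\chi_{j+1}''|\le\Theta_j/b_j^2 .
\end{gathered}
\end{equation}
Note that $t_j=0$ on $K_{j+1}$ and $t_j=1$ outside $K_j$. The proportion of $K_j$ lost at step $j$ is at most $(12m+2)\eta_j+0.99^m$, which is summable in $j$. So $K:=\bigcap K_j$ has positive measure if $j_0$ is large.

We define the continuous periodic functions
\[
\gamma(y):=5\delta\sum_{j\ge j_0}\kappa^jt_j(y),\qquad\omega(x,y):=\frac{F(x)+\gamma(y)}{100}.
\]
Since $5\delta=1-\kappa$, we have
\begin{equation}\label{eq:gamma}
\gamma=\kappa^{j+1}+5\delta\kappa^jt_j\quad\text{on }K_j\setminus K_{j+1},\qquad\gamma=0\quad\text{on }K .
\end{equation}

\begin{proposition}\label{prop:weight}
If $j_0$ is large, then $F$ and $\gamma$ are doubling and $[\log\omega]_{1/4}\le C\delta$, with absolute constants.
\end{proposition}

\begin{proof}
The weight $F$ is doubling by Lemma~\ref{lem:cascade}(b). The function $\gamma$ is the uniform limit of $\gamma_j=5\delta\sum_{i<j}\kappa^it_i+\kappa^j$. Outside $K_j$ we have $\gamma_{j+1}=\gamma_j$. On a cell of $K_j$ we pass from $\gamma_j=\kappa^j$ to $\gamma_{j+1}$ through the rescaled functions $\kappa^j(1-10\delta+10\delta G_i)$, $0\le i\le m$. Together these form a single cascade, since each multiplier is a convex combination of $1$ and a copy of $\psi_j$. By Lemma~\ref{lem:cascade}(b), $\gamma$ is doubling.

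Let $J\times J'$ be a square of side length $r\le\frac14$, and let $k\ge j_0$ be the least index with $\ell_k\le4r$. Then $r\le N_k^2\ell_k$. Put $F_J=\inf_JF_k$. Lemma~\ref{lem:cascade}(a) and \eqref{eq:Fj} give
\begin{equation}\label{eq:FJ}
\fint_J|\log(F/F_J)|\,dx\le Cs\le C\delta,\qquad F_J\ge\kappa^k/\Theta_k .
\end{equation}
Let $k'=k+\lceil k^{1/3}\rceil$. By \eqref{eq:bj} and the definition of $\ell_j$, all $j\le k'$ satisfy $b_j\ge b_{k'}\ge r\,2^{hk-Ck^{5/6}}$. In the series for $\gamma$ we use the bound on $t_j'$ for $j\le k'$ and the bound on $t_j$ for $j>k'$. This yields
\[
\operatorname*{osc}_{J'}\gamma\le\Theta_k\Big(2^{-hk+Ck^{5/6}}+\kappa^{k+k^{1/3}}\Big).
\]
Since $2^{-h}<\kappa$, the right-hand side is at most $\delta F_J$ if $j_0$ is large. For fixed $y_0\in J'$ we conclude that
\[
\Big|\log\frac{F(x)+\gamma(y)}{F_J+\gamma(y_0)}\Big|\le\Big|\log\frac{F(x)}{F_J}\Big|+\delta\qquad\text{on }J\times J' .
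\]
The claim now follows from \eqref{eq:FJ}.
\end{proof}

\subsection{The Singular Solution}

For $k>j_0$ define the smooth functions
\[
u_k(x,y)=\frac{\lambda_{j_0}x^2+\mu_{j_0}y^2}2+\sum_{j_0\le i<k}\big(P_i(x)\chi_i(y)+S_i(x)Z_i(y)\big).
\]

\begin{lemma}\label{lem:hessian}
Let $j_0$ be large. Given $y$, let $j$ be the largest index less than $k$ with $y\in K_j$. Then at $(x,y)$, for every $x$,
\[
\partial_{xx}u_k\ge\tfrac25\lambda_{j+1},\qquad\tfrac14(f_{j+1}+d_jt_j)\le\det D^2u_k\le3(f_{j+1}+d_jt_j).
\]
In particular, $u_k$ is convex.
\end{lemma}

\begin{proof}
At $y$ we have $\chi_i=1$ and $\chi_i'=\chi_i''=0$ for $i\le j$, and $Z_i''=-1$ for $i<j$. The functions $Z_i$ with $j<i<k$ and $\chi_i$ with $j+1<i<k$ vanish near $y$. Hence
\begin{align*}
\partial_{xx}u_k&=\lambda_{j+1}+(\lambda_{j+2}-\lambda_{j+1})\chi_{j+1}+\sum_{i\le j}S_i''Z_i,\\
\partial_{yy}u_k&=\mu_{j+1}+S_jt_j+P_{j+1}\chi_{j+1}'',\\
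\partial_{xy}u_k&=P_{j+1}'\chi_{j+1}'+\sum_{i\le j}S_i'Z_i',
\end{align*}
where the terms containing $\chi_{j+1}$ are absent if $j=k-1$. We claim that
\begin{align}
|P_{j+1}\chi_{j+1}''|&\le\tfrac1{10}\mu_{j+1},&|P_{j+1}'\chi_{j+1}'|&\le\tfrac1{10}f_{j+1}^{1/2},\label{eq:err1}\\
\sum_{i\le j}|S_i''Z_i|&\le\tfrac1{10}\lambda_{j+1},&\sum_{i\le j}|S_i'Z_i'|&\le\tfrac1{10}f_{j+1}^{1/2}.\label{eq:err2}
\end{align}
These estimates give
\[
0.4\le\frac{\partial_{xx}u_k}{\lambda_{j+1}}\le2.1,\qquad0.9\le\frac{\partial_{yy}u_k}{\mu_{j+1}+S_jt_j}\le1.1,\qquad(\partial_{xy}u_k)^2\le0.04\,f_{j+1}.
\]
The lemma then follows from $\lambda_{j+1}(\mu_{j+1}+S_jt_j)=f_{j+1}+d_jt_j$.

\emph{Step 1: proof of \eqref{eq:err1}.} We have $\lambda_{j+1}\le\Theta_j2^{hj}$ and $f_{j+1}\ge\kappa^{j+1}/3$. So \eqref{eq:bj} implies
\[
\rho:=\frac{\lambda_{j+1}\ell_{j+1}}{b_jf_{j+1}^{1/2}}\le\frac{\Theta_j}{N_j}.
\]
By \eqref{eq:P} and \eqref{eq:Z}, the two left-hand sides in \eqref{eq:err1} are at most $\Theta_j\rho^2\mu_{j+1}$ and $\Theta_j\rho f_{j+1}^{1/2}$. This suffices for large $j_0$.

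\emph{Step 2: proof of \eqref{eq:err2}.} By continuity we may assume that $x$ is not a dyadic rational. Both sums vanish unless $x$ lies in a transition interval $I$ of some step $\iota\le j$. On $I$ the functions $\lambda_i$ and $\mu_i$ with $i\le\iota$ are constant. For $i>\iota$ we have $\lambda_i=\lambda_\iota\psi$ on $I$, where $\psi$ is the rescaled profile.

By \eqref{eq:z}, the functions $W_i=z_i\lambda_i$ satisfy
\begin{equation}\label{eq:W}
W_{i+1}=(1-4\delta)W_i+\delta\lambda_{i+1}.
\end{equation}
So on $I$ they are non-negative linear combinations of $1$ and $\psi$. For $i>\iota$, the function $F_i/\lambda_i$ is a constant multiple of $1/\psi$ or of $\max\{1,\psi\}^{-s}/\psi$ on $I$. Since $\mu_i=\kappa^i/W_i+F_i/\lambda_i$, it follows that
\[
|\mu_i^{(r)}|\le C\mu_i(\eta_\iota\ell_\iota)^{-r}\le\Theta_\iota\,\mu_\iota\,\ell_\iota^{-r}\qquad\text{on $I$, for $i\ge\iota$ and }r=1,2 .
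\]
By \eqref{eq:rule} and \eqref{eq:Fj}, $\mu_\iota\le\frac2\delta\kappa^\iota2^{-h\iota}$ on $I$. Using \eqref{eq:Z}, \eqref{eq:bj} and $\sum_{i\ge\iota}b_i\le2b_\iota$, we obtain
\[
\sum_{i\le j}|S_i''Z_i|\le\Theta_\iota\mu_\iota\frac{b_\iota^2}{\ell_\iota^2}\le\frac{\Theta_\iota}{N_\iota^2}\,2^{h\iota},\qquad
\sum_{i\le j}|S_i'Z_i'|\le\Theta_\iota\mu_\iota\frac{b_\iota}{\ell_\iota}\le\frac{\Theta_\iota}{N_\iota}\,\kappa^{\iota/2}.
\]
On the other hand, $\lambda_{j+1}=\lambda_{\iota+1}\ge2^{h\iota-1}$ and $f_{j+1}\ge F_{j+1}=F_{\iota+1}\ge\kappa^\iota/\Theta_\iota$ on $I$. This proves \eqref{eq:err2} for large $j_0$.
\end{proof}

\begin{proposition}\label{prop:solution}
The functions $u_k$ converge uniformly to a convex function $u\notin W^{2,1}_{\loc}(\R^2)$, which is a positive definite quadratic form plus a periodic function. Its Monge--Amp\`ere measure has a continuous periodic density $f$ with
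\[
\omega\le f\le300\,\delta^{-2}\omega .
\]
\end{proposition}

\begin{proof}
Uniform convergence follows from \eqref{eq:P}, \eqref{eq:Z} and $0<S_i\le\mu_{j_0}$. We show that the convergence is locally in $C^2$ on the open set $\{\omega>0\}$, which has full measure. Near a point with $y\notin K$ the series is finite. If $F(x)>0$, then by \eqref{eq:Fj} and the continuity of $F$ no splitting occurs near $x$ from some step $i_1$ on. There, for $i\ge i_1$, we have $P_i=0$ and $S_i=\kappa^i/W_i-\kappa^{i+1}/W_{i+1}$. By \eqref{eq:W}, $W_i\to\lambda_{i_1}/4$ in $C^2$ near $x$. So the local $C^2$ norm of $S_i$ is $O(\kappa^i)$, and the series converges in $C^2$ by \eqref{eq:Z}.

Set $f=\det D^2u$ on $\{\omega>0\}$ and $f=0$ elsewhere. By Lemmas~\ref{lem:dj} and~\ref{lem:hessian}, the functions $\det D^2u_k$ are uniformly bounded. They converge to $f$ almost everywhere, so $f\,dx\,dy$ is the Monge--Amp\`ere measure of $u$.

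For $y\in K_j\setminus K_{j+1}$, Lemma~\ref{lem:dj} and \eqref{eq:gamma} give
\[
\tfrac1{25}(F+\gamma)\le f_{j+1}+d_jt_j\le\delta^{-2}(F+\gamma).
\]
For $y\in K$ all $t_j$ vanish, and $f_k\to F=F+\gamma$. Thus Lemma~\ref{lem:hessian} yields the stated bounds for $f$. They also show that $f$ is continuous at the zeros of $\omega$.

Finally, $\partial_{xx}u_k\ge\frac25\lambda_k(x)\mathbf 1_K(y)$ on $\R^2$. In the limit, $\partial_{xx}u\ge\frac25\,\nu\otimes\mathbf 1_K\,dy$ as measures. By Lemma~\ref{lem:singular} and $|K|>0$, the measure $\partial_{xx}u$ has a non-zero singular part.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:Ap}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
First let $\Lambda\ge\Lambda_0:=3\cdot10^{10}$, and take $\delta=(300/\Lambda)^{1/2}$. We regard $f$ and $\omega$ as functions on $\R^n$ and add $\frac12(x_3^2+\dots+x_n^2)$ to $u_k$ and $u$. This does not change $\det D^2u_k$, so the Monge--Amp\`ere measure of $u$ still has density $f$. After subtracting a large constant from $u$, the bounded convex set $\Omega=\{u<0\}$ contains a full period cell of the planar example. By Propositions~\ref{prop:weight} and~\ref{prop:solution}, only \eqref{eq:doubling} remains to be checked.

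Let $S$ be a bounded open convex set. By John's lemma there is an ellipsoid $E$, centered at the center of mass of $S$, with $cE\subset\frac12S$ and $S\subset E$. Let $J$ be the projection of $E$ to the $x_1$-axis. The slices of $E$ have measure at most $C|E|/|J|$, and those of $cE$ over $\frac c2J$ have measure at least $|E|/(C|J|)$. Since $F$ is doubling,
\[
\int_SF(x_1)\,dx\le C\frac{|E|}{|J|}\int_JF\le C\frac{|E|}{|J|}\int_{\frac c2J}F\le C\int_{\frac12S}F(x_1)\,dx .
\]
The same holds for $\gamma(x_2)$. So $\omega$ satisfies \eqref{eq:doubling}, and hence so does $f$.

If $1\le\Lambda<\Lambda_0$, take the example for $\Lambda_0$ and use $f$ itself as the weight. Then $[\log f]_{1/4}$ is bounded by an absolute constant, and it suffices to enlarge $C_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Ap}]
Take $\Lambda$ so large that Lemma~\ref{lem:JN} applies to the above weight $\omega$ with $q=\max\{1,\frac1{p-1}\}$. Then $\omega$ satisfies the $A_p$ condition on cubes of side length at most $\frac14$, and by periodicity on all cubes. The same is true of $f$, since $\omega\le f\le\Lambda\omega$ on $\R^n$.
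\end{proof}

\subsection{Comparison with the Affine Invariant Conditions}

Theorem~\ref{thm:reg} covers densities that satisfy neither \eqref{eq:doubling} nor \eqref{eq:muinfty}.

\begin{example}
Let $\Sigma\subset\R^2$ be a compact segment and $\omega=\operatorname{dist}(\cdot,\Sigma)^\alpha$ with $\alpha>0$. Then $[\log\omega]_R\le C\alpha$, so Theorem~\ref{thm:reg} applies for $\alpha\le c/\sqrt\Lambda$. Let $S$ be the rectangle of width $\tau$ whose long axis is the concentric segment $2\Sigma$. As $\tau\to0$, the mass $\omega(S)$ is of order $\tau$, while $\omega(\frac12S)$ is of order $\tau^{1+\alpha}$. Thus \eqref{eq:doubling} fails for every $\alpha>0$.
\end{example}

\begin{remark}
Condition \eqref{eq:muinfty} has two familiar consequences: the doubling condition \eqref{eq:doubling} on convex sets, and the Muckenhoupt condition $A_\infty$ on cubes. By Corollary~\ref{cor:Ap}, even both together do not imply $W^{2,1}$ regularity. The solutions in that corollary are strictly convex and locally $C^{1,\alpha}$ by \cite{Caf91}. Any prescribed negative power of their density can be made locally integrable by taking $p$ close to one.
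\end{remark}

\end{document}
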